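\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{corb}{Corollary~B}
\newtheorem*{thmc}{Theorem~C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\operatorname{Mod}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}:\,}

\begin{document}

\title[Surface bundles with any number of fiberings]
{Surface bundles with any number of fiberings\\ and arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 1$ and every $\sigma$ divisible by $4$, we construct closed $4$--manifolds of signature $\sigma$ which are surface bundles over surfaces in exactly $n$ ways, each time with a pseudo-Anosov element in the monodromy group. This answers Salter's questions on the signature and the monodromy of bundles with three or more fiberings. A single symplectic form makes the fibers of all $n$ fiberings symplectic, so triple Kodaira fibrations have symplectic counterparts.
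\end{abstract}

\maketitle

\section{Introduction}

A $4$--manifold can be a surface bundle over a surface, with base and fiber of genus at least two, in only finitely many ways \cite{Johnson, Hillman}. The bundles of nonzero signature discovered by Atiyah and Kodaira \cite{Atiyah, Kodaira} come with two fiberings. No example with more was known until Salter \cite{Salter} showed that the number of fiberings is unbounded. His manifolds are section sums of products of surfaces. They have signature zero, and the fiberings he constructs have reducible monodromy. Salter asked whether a manifold with three or more fiberings can avoid these two features. We show that it can, and that the number of fiberings can be prescribed as well:

\begin{thma}
For any $n \geq 1$ and any $\sigma \in 4\Z$, there are infinitely many closed oriented smooth $4$--manifolds of signature $\sigma$ which have exactly $n$ fiberings. The bases of these fiberings have pairwise distinct genera, all at least two, and each of the $n$ monodromy groups contains a pseudo-Anosov element.
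\end{thma}

\noindent The signature of a surface bundle over a surface is divisible by $4$ \cite{Meyer}, so every possible value occurs. As the base genera differ, the count is $n$ whether fiberings are identified by their fiber subgroups or up to bundle isomorphism.

The exact number of fiberings was studied by L.~Chen \cite{Chen}, who proved that it is two for an Atiyah--Kodaira manifold and four for Salter's basic example. To our knowledge, no manifold was previously shown to have exactly three fiberings, and none with more than two was known to have nonzero signature or irreducible monodromy. The monodromy of a section sum preserves the curve along which the fibers are summed (see \cite{BaykurMargalit}), so we get:

\begin{corb}
There are $4$--manifolds of nonzero signature with arbitrarily many fiberings, none of which is a section sum, even after pulling it back by a finite covering of the base.
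\end{corb}

Our construction resembles the \emph{breeding} scheme with which Baykur and Hamada realized all signatures by Lefschetz fibrations \cite{BaykurHamada}; see also \cite{BaykurGenus3}. One embeds several mapping class group relations into a larger surface so that the unwanted Dehn twists cancel, and obtains the signature by adding up the contributions of the relations used. Here the twists to be canceled are the boundary twists in a point-pushing relation. Canceling them against those of the mirror relation amounts to Salter's section sum, which is our starting point.

We add three ingredients to it. First, we arrange the summands in a cycle and close it up with a diffeomorphism of infinite order, which leaves exactly $n$ admissible ways to choose projections on the summands. Second, we find surfaces which cross the necks of the sum in an essential way, and are nevertheless transverse to the fibers of all $n$ fiberings. Third, we enlarge the fibers along these surfaces and embed a further relation into the new handles. This relation carries the whole signature, and it destroys the last invariant curves.

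Catanese \cite{Catanese} asked whether a complex surface can have three Kodaira fibrations; see also \cite{Salter, LlosaPy}. We do not settle this question, but its symplectic version has a positive answer:

\begin{thmc}
The manifolds in Theorem~A can be chosen to carry a symplectic form for which all fibers of all $n$ fiberings are symplectic. At every point, the fibers of any two of the fiberings are either tangent, with the same orientation, or meet transversely and positively.
\end{thmc}

Section~2 collects the tools we need. The manifolds are built in three steps in Section~3. We prove Theorem~A in Section~4 and Theorem~C in Section~5.

\medskip
\noindent \textit{Conventions:} A \emph{fibering} of $X$ is a smooth bundle $q\colon X\to C$ whose base and fiber are closed, connected, oriented surfaces. We identify two fiberings when the kernels of the induced maps on $\pi_1(X)$ coincide. In genus at least two, such fiberings are isomorphic as smooth bundles, up to orientations \cite{EarleEells}. A \emph{surface group} is the fundamental group of a closed orientable surface of genus at least two. We write $\Sigma_g^b$ for a compact oriented surface of genus $g$ with $b$ boundary components, $\M(\Sigma_g^b)$ for its mapping class group relative to the boundary, and $t_c$ for the Dehn twist along $c$. For background on mapping class groups we refer to \cite{FarbMargalit}.

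\section{Surface groups, relations and submersions}

\subsection{Homomorphisms to surface groups} \

We will use the following standard facts about a surface group $\Gamma$. It is torsion-free and has trivial center. The centralizer of any nontrivial element is cyclic. Every subgroup is free or a surface group. Every nontrivial finitely generated normal subgroup has finite index.

We also need a well-known consequence of Bass--Serre theory \cite{Serre, Bass}.

\begin{lemma}\label{HNN}
Let $G$ be an HNN extension with edge group $E$, and let $G\to\Gamma$ be an epimorphism with finitely generated kernel $K$. Then either $K\subset E$, or the image of $E$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
The group $G$ acts on its Bass--Serre tree with one orbit of edges and contains a hyperbolic element, so there is no proper invariant subtree. Suppose every element of $K$ fixes a vertex. Being finitely generated, $K$ then has a nonempty fixed subtree. This subtree is $G$--invariant, so $K$ acts trivially and $K\subset E$. Otherwise $K$ has a unique minimal invariant subtree, on which it has finitely many orbits of edges. This subtree is again $G$--invariant, so it is the whole tree. The $K$--orbits of edges correspond to the cosets of the image of $E$ in $\Gamma$.
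\end{proof}

\subsection{A relation with prescribed signature} \

We recall three facts about mapping classes.
\begin{enumerate}[label=(M\arabic*)]
\item If a mapping class preserves an essential subsurface and is pseudo-Anosov on it, then every simple closed curve with finite orbit can be isotoped off that subsurface \cite{Ivanov}.
\item Pushing a marked point along a filling loop, on a closed surface of genus at least two, gives a pseudo-Anosov class \cite{Kra}.
\item An infinite subgroup of the mapping class group which preserves no nonempty essential multicurve contains a pseudo-Anosov element \cite{Ivanov}.
\end{enumerate}

Let $T=\Sigma_g^1$ with $g\geq1$. A relation $\prod_{l=1}^{h}[\alpha_l,\beta_l]=1$ in $\M(T)$ determines a $T$--bundle $Z\to\Sigma_h^1$ whose whole boundary is identified with that of $\Sigma_h^1\times T$. Capping off the base and the fiber gives a closed surface bundle, and we call its signature the \emph{signature of the relation}. By Novikov additivity, replacing a copy of $\Sigma_h^1\times T$ in a closed $4$--manifold by $Z$ changes the signature by this number, provided the orientations agree.

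\begin{lemma}\label{relation}
Let $k\in\Z$ and $g\geq\max(1,3|k|)$. There is a relation $\prod_{l=1}^{10}[\alpha_l,\beta_l]=1$ in $\M(T)$ of signature $4k$, in which $\varphi=\alpha_{10}$ is pseudo-Anosov and the mapping torus $M_\varphi$ has $H_1(M_\varphi)\cong\Z$.
\end{lemma}

\begin{proof}
Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS} constructed a genus--$3$ bundle over $\Sigma_9$ with signature $4$ and a section of square zero. It gives a product of nine commutators equal to $1$ in $\M(\Sigma_3^1)$. Reversing the orientation of the base gives another one, of signature $-4$. Embed $|k|$ copies of the appropriate relation into disjoint subsurfaces of $T$, and multiply the corresponding entries. The result is a product of nine commutators equal to $1$ in $\M(T)$. Its closed bundle is glued from $|k|$ pieces of signature $\pm4$ and a product, so it has signature $4k$.

Let $c_1,\dots,c_{2g}$ be a chain of curves filling $T$, and put
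\[\varphi=t_{c_1}t_{c_2}^{-1}\cdots t_{c_{2g-1}}t_{c_{2g}}^{-1}.\]
This class is pseudo-Anosov by \cite{Penner}. It is also the monodromy of a plumbing of Hopf bands in $S^3$, so $M_\varphi$ is a knot exterior and $H_1(M_\varphi)\cong\Z$. Append the commutator $[\varphi,1]$ to the relation. This is a fiber sum with the product of a $3$--manifold and a circle, so the signature is unchanged.
\end{proof}

\subsection{Straightening submersions} \

To take a section sum for several fiberings at once, we must make them agree near the section. Let $S$ be a closed surface in a closed $4$--manifold $Y$, with a tubular neighborhood identified with a disk bundle in a Euclidean plane bundle. For small $\varepsilon>0$, choose a smooth nondecreasing function $\lambda$ equal to $0$ on $[0,2\varepsilon]$ and to $1$ on $[3\varepsilon,\infty)$. The \emph{straightening map} $R\colon Y\to Y$ is $v\mapsto\lambda(|v|)v$ in the tube, and the identity elsewhere. Where $\lambda>0$, and outside the tube, $R$ is an orientation-preserving local diffeomorphism. Where $\lambda=0$, it has the same differential as the projection to $S$.

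\begin{lemma}\label{straighten}
Let $q\colon Y\to C$ be a submersion to a surface, such that $q|_S$ is a local diffeomorphism. For small $\varepsilon$, the map $q\circ R$ is a submersion, and it is joined to $q$ by submersions agreeing with $q$ on $S$.
\end{lemma}

\begin{proof}
Choose a metric connection on the plane bundle. On some neighborhood of $S$, independent of $\varepsilon$, the map $dq$ is an isomorphism on the horizontal planes. For $t\in[0,1]$, the map $R_t(v)=(1-t+t\lambda(|v|))v$ takes horizontal planes isomorphically to horizontal planes. So $q\circ R_t$ is a submersion for all $t$.
\end{proof}

By Ehresmann's theorem, $q$ and $q\circ R$ are then isomorphic bundles, by an isomorphism preserving $S$.

\section{Surface bundles with $n$ fiberings}

Fix $n\geq1$ and $\sigma=4k$. We will build manifolds $X_0$, $X_1$ and $X$ in turn, each with $n$ fiberings. The manifold $X_0$ is a cycle of section sums. It contains surfaces $S_j$ crossing the necks, and enlarging the fibers along them gives $X_1$. Inserting the relation of Lemma~\ref{relation} then gives $X$.

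\subsection{A cycle of products} \

\step{The base surface}
Let $m=2^{n-1}$, and let the cyclic group $\Lambda=\Z_3\times\Z_m$ act freely on a torus by translations. Replace the disks in one free orbit of disks by copies of $\Sigma_{11}^1$. This gives a closed surface $B$, of genus $h=33m+1$, with a free $\Lambda$--action. Let $\rho$ generate $\Z_3$. For $i=1,\dots,n$, let $\mu_i\in\Z_m$ have order $2^{i-1}$, and let
\[p_i\colon B\to B_i=B/\langle\mu_i\rangle\]
be the quotient covering. The surface $B_i$ has genus $33\cdot2^{n-i}+1$.

In the interior of one copy of $\Sigma_{11}^1$, choose a subsurface $B_0\cong\Sigma_{10}^1$ and a disjoint one-holed torus. In the latter, choose an annulus $A=\R/\Z\times[-1,1]$, with coordinates $(\theta,r)$, whose core $\gamma$ is nonseparating. Give $B$ a metric equal to $d\theta^2+dr^2$ on $A$. Let $c$ be a nonseparating curve inside $B_0$, and let $t$ be the $\Z_m$--equivariant product of the Dehn twists along the $\Z_m$--translates of $c$. Put
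\[ f=\rho\circ t,\qquad \mathcal A=\langle f\rangle\times\Z_m\subset\operatorname{Diff}^+(B). \]
For $\mu\in\Z_m$ and $w\in\Z$, the element $\mu f^w$ of the abelian group $\mathcal A$ has the following properties.
\begin{itemize}
\item If $3\nmid w$, it moves each copy of $\Sigma_{11}^1$ to a different copy. It has no fixed points, and it acts nontrivially on $H_1(B)$.
\item If $w\neq0$, it has infinite order in $\operatorname{Out}(\pi_1(B))$, since one of its powers is a nontrivial multitwist.
\end{itemize}

\step{The cycle}
For $j=1,\dots,2n$, with indices read cyclically, let $P_j$ be a copy of $B\times B$. It has the product orientation when $j$ is odd and the opposite one when $j$ is even. Set
\[ f_{2i-1}=\mu_if,\qquad f_{2i}=f^2,\qquad
\Phi_j=\begin{cases}\id\times f_j & \text{if } j<2n,\\ f^{-1}\times f&\text{if } j=2n.\end{cases} \]
Define $a_j,b_j\colon B\to P_j$ by $a_j(x)=(x,x)$ and $b_j(x)=\Phi_j(x,x)$. Their images are the graphs of $\id$ and $f_j$, so they are disjoint. We parametrize tubes around them by
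\[ (x,v)\mapsto(x,\exp_xv)\qquad\text{and}\qquad(x,v)\mapsto\Phi_j(x,\exp_xv),\qquad v\in T_xB. \]
Let $P_j^\circ$ be the complement of the two open tubes of radius $\varepsilon$. Throughout, $\varepsilon$ is taken small enough for the finitely many disjointness conditions we will meet.

For each $j$, glue the boundary of the $b_j$--tube to the boundary of the $a_{j+1}$--tube by the identity in $(x,v)$, using the radial collars. The result is a closed oriented $4$--manifold $X_0$. We call the gluing loci $N_j$ its \emph{necks}. Each neck is a circle bundle over $B$ with nonzero Euler number $\pm(2h-2)$.

In terms of monodromy, the projection $\pr_1$ on $P_j^\circ$ corresponds to a product of $h$ commutators of two-point pushes, equal to $(t_\delta t_{\delta'})^{\pm(2h-2)}$ for the two boundary curves $\delta,\delta'$ of the fiber. The sign alternates with $j$, and the gluing cancels these twists in pairs. The signatures $\pm2$ of the $P_j^\circ$ alternate too, so $\sigma(X_0)=0$.

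\step{The fiberings}
Let $R$ be the straightening map of the two tubes in $P_j$. Following Salter's idea of switching projections, define $q_i^0\colon X_0\to B_i$ by
\begin{equation}\label{qi}
q_i^0|_{P_j^\circ}=\begin{cases}
p_i\circ\pr_1&\text{if } j<2i-1,\\
p_i\circ\pr_2\circ R&\text{if } j=2i-1,\\
p_i\circ f\circ\pr_1&\text{if } j>2i-1.
\end{cases}
\end{equation}
On both sides of $N_j$, this map is $(x,v)\mapsto p_i(x)$ if $j<2i-1$ or $j=2n$, and $(x,v)\mapsto p_i(f(x))$ otherwise. For $j=2i-1$, this uses $p_i\circ\mu_i=p_i$. Hence $q_i^0$ is well defined, and it is a submersion by Lemma~\ref{straighten}.

A fiber of $q_i^0$ meets each $P_j^\circ$ in $2^{i-1}$ twice-holed copies of $B$, which are permuted simply transitively by $\langle\mu_i\rangle$. Going once around the cycle shifts these copies by $\mu_i^{\pm1}$. So the fiber is connected, and $q_i^0$ is a fibering.

\subsection{Surfaces crossing the necks} \

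\step{A map without coincidences}
Extend the coordinate $\theta$ from $A$ to a smooth $\Lambda$--invariant map $\theta\colon B\to\R/\Z$ which vanishes outside the translates of the one-holed torus. It is then $\mathcal A$--invariant. Let $\zeta\colon B\to(-1,1)$ be a smooth function, supported in $A$ and equal to $r$ for $|r|\leq\frac23$. Define
\[ u\colon B\to A\subset B,\qquad u(x)=\big(\theta(x)+\tfrac12,\ \zeta(x)\big). \]
Since $\theta(u(x))\neq\theta(x)$, the graph of $u$ is disjoint from the graph of every element of $\mathcal A$. Near the $\Lambda$--translates of $B_0$, the map $u$ is constant, with value $y_0=(\frac12,0)$. Fix a closed disk $D\subset B$ which is disjoint from these translates and contains $y_0$, $f(y_0)$ and $f^2(y_0)$ in its interior.

\step{The surface $S_j$}
Parametrize $P_j$ by $\Phi_j$ and $P_{j+1}$ by the identity. We call these the coordinates \emph{adapted to $N_j$}. In them, $N_j$ bounds the tube around the diagonal in both pieces, and the gluing is the identity. The other tubes surround the graphs of $f_j^{-1}$ and $f_{j+1}$, so they miss $A\times A$. Of the two pieces $P_j^\circ$ and $P_{j+1}^\circ$, let $V$ be the one of even index and $W$ the one of odd index.

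For $x=(\theta,r)\in A$ with $|r|\leq\frac23$, each of $V$ and $W$ contains the arc
\[ \{(x,(\theta+\tau,r)) : \varepsilon\leq\tau\leq1-\varepsilon\}. \]
The two arcs join up to a smooth circle which crosses $N_j$ twice. Parametrize this circle by $C_x\colon\R/\Z\to X_0$, in the same way for all $x$, starting at the point $\tau=\frac12$ of $V$ and moving in the direction of increasing $\tau$. Thus $C_x(0)=(x,u(x))\in V$.

Let $\vartheta\colon[-\frac12,\frac12]\to[0,1]$ be a smooth function equal to $0$ near $-\frac12$ and to $1$ near $\frac12$, with $\vartheta'>0$ wherever $0<\vartheta<1$. Define $s_j\colon B\to X_0$ by
\[ s_j(x)=\begin{cases} C_x(\vartheta(r))&\text{if } x=(\theta,r)\in A,\ |r|\leq\frac12,\\ (x,u(x))\in V&\text{otherwise.}\end{cases} \]
This is an embedding, since its first coordinate is the identity. Let $S_j=s_j(B)$. As $x$ crosses the annulus $A$, the point $s_j(x)$ leaves $V$, goes once around $\gamma$ in $W$, and returns.

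\begin{lemma}\label{surfaces}
The surfaces $S_j$ are pairwise disjoint and have trivial normal bundles. The only neck that $S_j$ meets is $N_j$. Each $q_i^0\circ s_j$ is an orientation-preserving diffeomorphism of $B$ followed by $p_i$.
\end{lemma}

\begin{proof}
The graph of $u$ misses all the tubes, and $A\times A$ misses the tubes belonging to the other necks. So $S_j$ meets no neck but $N_j$. Only $S_{j-1}$ and $S_j$ meet $P_j^\circ$. In the original coordinates of $P_j$, the first lies in $B\times A$ and the second in $\Phi_j(B\times A)$, and these sets are disjoint.

In adapted coordinates, the vector tangent to $C_x$ at $s_j(x)$ extends over the rest of $S_j$ as the vector $\partial_\theta$ in the second factor of $V$. This field is nowhere zero and is tangent to the fibers of $\pr_1$, so it trivializes the normal bundle.

By \eqref{qi}, there is $e\in\{0,1\}$ such that, in adapted coordinates, $q_i^0$ equals $p_i\circ f^e\circ\pr_1$ on $V$, and equals $p_i\circ f^e\circ\pr_1$ or $p_i\circ f^e\circ\pr_2\circ R$ on $W$. In the first case $q_i^0\circ s_j=p_i\circ f^e$. In the second case, note that the construction over $|r|\leq\frac12$ commutes with rotation in $\theta$, and both coordinates of $s_j(x)$ have the same $r$. Hence $q_i^0\circ s_j=p_i\circ f^e\circ\chi$, where $\chi$ is the identity outside this annulus and has the form $(\theta,r)\mapsto(\theta+\nu(r),r)$ on it. Such a map $\chi$ is an orientation-preserving diffeomorphism.
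\end{proof}

\subsection{Enlarging the fibers and inserting relations} \

Let $j$ be even. In the original coordinates, $P_j^\circ$ contains $B_0\times D$, and every $q_i^0$ depends only on the first coordinate there. The surfaces $S_{j-1}$ and $S_j$ meet $B_0\times D$ in $B_0\times\{y_0\}$ and $B_0\times\{y\}$, where $y=f^2(y_0)$ if $j<2n$ and $y=f(y_0)$ if $j=2n$.

Choose thin disjoint tubes $S_j\times D^2$ around all the surfaces, meeting each $B_0\times D$ in products of $B_0$ with small disks. Let $R'$ be the straightening map for these tubes. By Lemmas~\ref{straighten} and~\ref{surfaces}, each $q_i^0\circ R'$ is a fibering isomorphic to $q_i^0$. It agrees with $q_i^0$ on the regions $B_0\times D$, and it factors through $S_j$ near $S_j$.

Let $H=\Sigma_g^1$, for any $g\geq\max(1,3|k|)$. Replace a smaller tube $S_j\times D^2$ around each $S_j$ by $S_j\times H$, and call the result $X_1$. All $n$ fiberings extend to $X_1$ through the projections $S_j\times H\to S_j$. For each even $j$, the region $B_0\times D$ has become $B_0\times T_j$, where $T_j\cong\Sigma_{2g}^1$ is the disk $D$ with two copies of $H$ inserted.

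Finally, replace $B_0\times T_j$ by the bundle $Z_j\to B_0$ of a relation in $\M(T_j)$ given by Lemma~\ref{relation}. Choose the relations so that this changes the signature by $4k$ when $j=2$, and by $0$ for the other even $j$. The resulting manifold is $X$. The fiberings extend over $Z_j$ through its projection to $B_0$, and we denote them by
\[ q_i\colon X\to B_i,\qquad i=1,\dots,n. \]

\section{Proof of Theorem~A}

Both $S_j\times D^2$ and $S_j\times H$ have signature zero. Novikov additivity therefore gives $\sigma(X_1)=\sigma(X_0)=0$, and so $\sigma(X)=4k$. The fiber of $q_i$ has genus $2^in(h+g)+1$. Hence $X$ is aspherical, and its Euler characteristic is positive and grows with $g$, which gives infinitely many examples. It follows also that every fibering of $X$ has base and fiber of genus at least two. The fiberings $q_i$ are pairwise distinct, since their bases have distinct genera.

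It remains to show that $X$ has no other fiberings, and that the monodromy groups are as claimed.

\subsection{Counting the fiberings} \

Let $\Pi=\pi_1(B)$. Let $G$ be the quotient of $\pi_1(X_0)$ by the normal closure of the circle fibers of the necks. These circles are the meridians of the removed tubes. By van Kampen's theorem, $G$ is the fundamental group of a graph of groups whose graph is a cycle of length $2n$. The vertex groups are $\pi_1(P_j)=\Pi\times\Pi$, the edge groups are $\Pi$, and the edge maps are induced by $b_j$ and $a_{j+1}$. In particular, $G$ is an HNN extension over each of its edge groups.

\begin{prop}\label{count}
The manifold $X$ has at most $n$ fiberings.
\end{prop}

\begin{proof}
A fibering of $X$ induces an epimorphism $q_*\colon\pi_1(X)\to\Gamma$ onto a surface group, with finitely generated kernel. We will show that $q_*$ factors through successive quotients of $\pi_1(X)$. The kernel of each induced epimorphism onto $\Gamma$ is then finitely generated as well.

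\step{Removing the new handles}
Collapse each $S_j\times H$ to $S_j\times D^2$, and map each $Z_j$ to $B_0\times D$ over $B_0$. The latter is possible, with the given boundary values, because $D$ is contractible. We get a map $X\to X_0$ of bundles over $B_1=B$, which on a fiber collapses the copies of $H$ to disks. So $\pi_1(X)\to\pi_1(X_0)$ is onto, and its kernel is normally generated by the groups $\pi_1(H)$. Each of these is conjugate into some $\pi_1(T_j)$.

Now $Z_j$ contains a mapping torus $M_\varphi$ with fiber $T_j$ and $H_1(M_\varphi)\cong\Z$. The image of $\pi_1(M_\varphi)$ in $\Gamma$ is a subgroup with cyclic abelianization, so it is cyclic. Therefore $q_*$ factors through $H_1(M_\varphi)$ on this group, and it kills $\pi_1(T_j)$. Thus $q_*$ factors through $\pi_1(X_0)$.

\step{Collapsing the necks}
The circle fiber $z$ of $N_j$ is central in $\pi_1(N_j)$. It has finite order in $H_1(N_j)$, as the Euler number is nonzero. If $q_*(z)\neq1$, then the image of $\pi_1(N_j)$ centralizes $q_*(z)$ and is infinite cyclic. But a homomorphism to $\Z$ kills $z$. So $q_*(z)=1$, and $q_*$ factors through $G$.

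\step{Choosing projections}
Let $K$ be the kernel of $G\to\Gamma$, and apply Lemma~\ref{HNN} to an edge group. Suppose it contains $K$. Then $K$ is a normal subgroup of $\Pi\times\Pi$ contained in the diagonal, and so it is trivial, since $\Pi$ has trivial center. This is impossible, because $G$ contains $\Z^2$ and $\Gamma$ does not. Hence every edge group has image of finite index in $\Gamma$, and no vertex group has cyclic image.

The two factors of a vertex group have commuting images. If both were nontrivial, they would lie in a common cyclic subgroup. So the homomorphism on $\pi_1(P_j)$ factors through exactly one of the two projections. Put $\epsilon_j=0$ if this is $\pr_1$, and $\epsilon_j=1$ if it is $\pr_2$.

After replacing each vertex group by the chosen factor, all edge maps become isomorphisms. The map $a_j$ induces the identity. The map $b_j$ induces $f_j^{\epsilon_j}$ for $j<2n$, and $f^{-1}f_{2n}^{\epsilon_{2n}}$ for $j=2n$. So $q_*$ factors through $\pi_1(M_\psi)$, where $M_\psi$ is the mapping torus of
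\[ \psi=f^{-1}\prod_{j=1}^{2n}f_j^{\epsilon_j}=\mu f^w,\qquad \mu\in\Z_m,\qquad
w=\sum_{j\text{ odd}}\epsilon_j+2\sum_{j\text{ even}}\epsilon_j-1 .\]

\step{Closing up the cycle}
Let $K'$ be the kernel of $\pi_1(M_\psi)\to\Gamma$, and suppose that $w\neq0$. The orbit of the curve $c$ under $\psi$ sweeps out a nonseparating incompressible torus, so $\pi_1(M_\psi)$ is an HNN extension over $\Z^2$. An abelian subgroup cannot have finite index in $\Gamma$, so $K'\subset\Z^2$ by Lemma~\ref{HNN}. Then $K'\cap\Pi$ is an abelian normal subgroup of $\Pi$, hence trivial, and $K'$ commutes with $\Pi$. A nontrivial element of $K'$ would now make a nonzero power of $\psi$ inner, which it is not. So $K'=1$, and $\Gamma$ contains $\Z^2$, a contradiction.

Thus $w=0$. This means that $\epsilon_{2i-1}=1$ for a single $i$, and all other $\epsilon_j$ vanish. Then $\psi=\mu_i$, and $M_\psi$ is a principal circle bundle over $B_i$. Its fiber is central, so it dies in $\Gamma$. We are left with an epimorphism $\pi_1(B_i)\to\Gamma$ whose kernel is finitely generated and of infinite index, hence trivial. So the kernel of $q_*$ is determined by $i\in\{1,\dots,n\}$.
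\end{proof}

\subsection{The monodromy groups} \

\begin{prop}\label{pA}
The monodromy group of each $q_i$ contains a pseudo-Anosov element.
\end{prop}

\begin{proof}
Pull the fiberings $q_i$ of $X$, $X_1$ and $X_0$ back by $p_i$, to bundles $\tilde X$, $\tilde X_1$ and $\tilde X_0$ over $B$. It suffices to treat $\tilde X$. On each $P_j^\circ$, $S_j$ and $Z_j$, the fibering factors through $p_i$, so these lift to disjoint copies of themselves. We obtain the following picture.
\begin{itemize}
\item $\tilde X_0$ is a cycle of $2^in$ pieces. Up to straightening, the projection on each piece is $\pr_1$ or $\pr_2$ followed by an element of $\mathcal A$.
\item The copies of the $S_j$ are disjoint sections of $\tilde X_0$. Each neck is met by exactly one section, and each section meets only one neck.
\item Each copy of a $Z_j$ lies over a $\Lambda$--translate of $B_0$.
\end{itemize}
The monodromy group of $\tilde X$ is infinite, as it contains an element which is pseudo-Anosov on a subsurface. By (M3), it suffices to derive a contradiction from the existence of a nonempty invariant multicurve $\mathcal C$. We view $\mathcal C$ as a parallel family of isotopy classes in the fibers.

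\step{Reduction to marked fibers}
Let $B_0'$ be a translate of $B_0$, and consider a fiber over a point of $\partial B_0'$. Each copy of a $Z_j$ over $B_0'$ meets this fiber in a subsurface $T$, on which some element of the monodromy is pseudo-Anosov. By (M1), $\mathcal C$ can be isotoped off all such $T$. In particular, it misses the copies of $H$ inside them, and no component of $\mathcal C$ is isotopic to the boundary of such a copy.

Along any loop in $B_0'$, the monodromies of $\tilde X$ and $\tilde X_1$ differ by a mapping class supported in these subsurfaces $T$. Over the complement of the translates of $B_0$, which is connected, the two bundles coincide. So $\mathcal C$ is invariant for $\tilde X_1$ too. In $\tilde X_1$, each copy of $H$ is invariant, and each passes through one of the subsurfaces $T$. Thus $\mathcal C$ misses every copy of $H$, and has no component parallel to the boundary of one.

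Let $F$ be a fiber of $\tilde X_0$, marked by the points of the sections. A component of $\mathcal C$ now gives an essential, non-peripheral curve $\alpha$ in the marked surface, whose orbit under the marked monodromy is finite. There are two possibilities:
\begin{enumerate}[label=(\alph*)]
\item $\alpha$ bounds a disk in $F$ containing at least two marked points, or
\item $\alpha$ remains essential when the marked points are forgotten.
\end{enumerate}

\step{In case (b), $\alpha$ is isotopic in $F$ to a neck curve}
The $\M(B)$--orbit of a nonzero homology class is not contained in a finite union of proper subspaces of $H_1(B;\R)$. So we can choose a filling loop $\eta$ in $B$ whose homology class is fixed by none of the $f_j$. As $\mathcal A$ is abelian, all $\mathcal A$--translates of $\eta$ have the same two properties.

The monodromy of $\tilde X_0$ along $\eta$ preserves the part of $F$ in each piece, which is a twice-holed copy of $B$. There it pushes the two holes along loops $\eta'$ and $f_j^{\pm1}(\eta')$, where $\eta'$ is an $\mathcal A$--translate of $\eta$. Suppose a power of this push fixes an essential non-peripheral curve. By (M2), this curve is inessential in $B$, so it bounds a disk containing both holes. Then equal nonzero powers of $\eta'$ and $f_j^{\pm1}(\eta')$ are homotopic, contrary to the choice of $\eta$. So the monodromy along $\eta$ is pseudo-Anosov on every piece. By (M1), $\alpha$ is isotopic in $F$ to the fiber of a neck.

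\step{The sections cannot be pulled off the necks}
Let $N$ be a neck of $\tilde X_0$, and $S$ the section meeting it. We claim that $S$ contains a loop $\ell$, no nonzero power of which is freely homotopic into $\tilde X_0\setminus N$.

Use the coordinates adapted to $N$. Let $\beta\subset B$ be a simple closed curve meeting $A$ in the single arc $\{\theta=0\}$, and let $\ell$ be the loop in $S$ with first coordinate $\beta$. It consists of an arc in $W$ and an arc in $V$, with endpoints on $N$. Pass to the quotient of $\pi_1(\tilde X_0)$ defined in the same way as $G$, and view it as an HNN extension over the edge group of $N$. In both adjacent vertex groups $\Pi\times\Pi$, this edge group is the diagonal.

Slide the endpoints of the two arcs along the diagonal to $r=0$. The arc in $W$ then represents $(1,\gamma^{\pm1})$. The arc in $V$ represents $(\beta,\gamma^e)$ for some $e\in\Z$, because its second coordinate stays in $A$. Neither element is diagonal, since $\gamma\neq1$ and $\beta$ intersects $\gamma$ once. So $\ell$ is represented by a cyclically reduced word containing the stable letter. By Britton's lemma, no nonzero power of it is conjugate into the base group of the HNN extension. Loops missing $N$ are conjugate into the base group, so the claim follows.

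\step{Conclusion}
In case (a), let $S$ and $S'$ be two sections whose marked points lie in the disk. In case (b), let $S$ be the section meeting the neck whose fiber is isotopic to $\alpha$. Let $N$ and $\ell$ be as in the claim. Choose $d>0$ so that the monodromy along the projection of $\ell^d$ fixes $\alpha$ and its two sides. Let $M$ be the mapping torus of this monodromy, with its natural map to $\tilde X_0$. The curve $\alpha$ sweeps out a torus in $M$ which is disjoint from the loops of the marked points.

In case (a), this torus bounds a solid torus containing the loops of $S$ and $S'$. So $\ell^d$ is freely homotopic to a loop in $S'$, which misses $N$. This contradicts the claim.

In case (b), the preimage of $N$ is a second torus in $M$, and it meets $F$ in a curve isotopic to $\alpha$. The two tori define the same action of $\pi_1(M)$ on the tree dual to the lifts of this isotopy class in the universal cover of $F$. The loop $\ell^d$ misses the first torus, so it fixes a vertex. It can therefore be homotoped off the second torus, which again contradicts the claim.
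\end{proof}

Together with the opening paragraph of this section, Propositions~\ref{count} and~\ref{pA} prove Theorem~A. \hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary~B.} Take $\sigma\neq0$ in Theorem~A. Every finite index subgroup of one of the monodromy groups contains a power of a pseudo-Anosov element, so it preserves no essential curve. \hfill$\Box$

\section{Proof of Theorem~C}

Let $\Omega_i$ be the pull-back by $q_i$ of a positive area form on $B_i$. The second assertion of Theorem~C says that, at every point and for all $i$ and $l$,
\begin{equation}\label{positive}
\text{either $\Omega_i$ is a positive multiple of $\Omega_l$, \ or \ $\Omega_i\wedge\Omega_l>0$.}
\end{equation}

\step{Positivity of intersections}
We first check \eqref{positive} for the fiberings $q_i^0$ of $X_0$. By \eqref{qi}, they all have the same oriented fibers on $P_j^\circ$, except that $q_i^0$ uses $\pr_2\circ R$ instead of $\pr_1$ when $j=2i-1$. This piece has the product orientation, and $(\pr_1,\pr_2\circ R)=R$ on it. Where $R$ is a local diffeomorphism, it preserves the orientation, so the two fibers meet positively. At the remaining points both maps have the differential of the tube projection, followed by that of an orientation-preserving diffeomorphism. So the fibers are tangent there, with the same orientation.

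Composing with $R'$ preserves \eqref{positive}. This is clear where $R'$ is an orientation-preserving local diffeomorphism. Elsewhere, all fibers are tangent to the disks of a tube $S_j\times D^2$, and their orientations agree by Lemma~\ref{surfaces}. Finally, all the $q_i$ have the same oriented fibers on the inserted pieces $S_j\times H$ and $Z_j$. So \eqref{positive} holds on $X$.

\step{The symplectic form}
The fibers of $q_1$ have genus at least two, so by Thurston's construction \cite{Thurston} there is a closed $2$--form $\xi$ on $X$ with $\xi\wedge\Omega_1>0$. Put
\[ \Omega=\Omega_1+\dots+\Omega_n,\qquad \omega=L\,\Omega+\xi, \]
for a constant $L>0$. By \eqref{positive}, we have $\Omega\wedge\Omega_i\geq0$. Where equality holds, all the $\Omega_l$ are positive multiples of $\Omega_1$, and so $\xi\wedge\Omega_i>0$. By compactness, $\omega\wedge\Omega_i>0$ on $X$ for all $i$ once $L$ is large. This says that $\omega$ is positive on the fibers of every $q_i$.

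In the same way, $\Omega^2\geq0$, and $\xi\wedge\Omega>0$ where $\Omega^2=0$. So $L\,\Omega^2+2\,\xi\wedge\Omega$ has a positive lower bound which is uniform for large $L$. Hence
\[\omega^2=L\,(L\,\Omega^2+2\,\xi\wedge\Omega)+\xi^2>0\]
for large $L$, and $\omega$ is the desired symplectic form. \hfill$\Box$

\begin{remark}
Kodaira fibrations have positive signature and injective or at least infinite monodromy, and any two of them on the same complex surface satisfy \eqref{positive} for a common K\"ahler structure. By Theorems~A and~C, positive signature, irreducible monodromy, positivity of intersections and a common symplectic form do not together bound the number of fiberings. A negative answer to Catanese's question would thus require more than these properties.
\end{remark}

\begin{remark}
Our examples contain essential tori, for instance over the loop with trivial monodromy in each $Z_j$. This leaves the following question:

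\smallskip
\noindent\textit{Can an atoroidal $4$--manifold have three or more fiberings?}
\end{remark}

\end{document}
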